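\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\II}{\mathbb I}
\newcommand{\cA}{\mathcal A}
\newcommand{\tU}{\tilde U}

\title[Rare events on Young's towers]{A short proof of the compound Poisson law for rare events on Young's towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of F.~Yang's theorem that, for maps modeled by Young's towers, the number of entries to shrinking neighborhoods of a null set converges to a compound Poisson distribution. The orbit is cut into a bounded number of long blocks. These are asymptotically independent by the mixing of the base map and the ergodic theorem, and the distribution within a block comes from a counting identity and bounded distortion. The proof covers invertible and non-invertible maps, uses no rate of decay of correlations, and also gives joint convergence on disjoint time intervals.
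\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A central problem in the statistics of dynamical systems is to count the entries to a small set $U$ along an orbit of length $\tau/\mu(U)$. When $U$ is the set where an observable exceeds a high threshold, this is the number of exceedances studied in extreme value theory. For cylinders around a typical point of a Markov chain, Pitskel~\cite{Pi} showed that the limit is Poisson. Near a periodic point the entries come in clusters and the limit is compound Poisson~\cite{HV09,FFT}. For maps modeled by Young's towers, the Poisson law for balls was obtained in~\cite{CC,HW,PS}.

Haydn and Vaienti~\cite{HV20} replaced the point by an arbitrary null set and expressed the cluster sizes through short return probabilities. Yang~\cite{Ya} then proved the compound Poisson law for neighborhoods of null sets when the map, invertible or not, is modeled by a Young tower. That proof rests on:
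\begin{enumerate}
\item the compound binomial approximation theorem of~\cite{HV20} for blocks of fixed length, and the results of that paper on cluster sizes;
\item for first return towers, a limit theorem for Gibbs--Markov maps, an approximation of open sets by cylinders, and an inducing theorem;
\item for general towers, approximation of indicators by Lipschitz functions and by functions constant on stable leaves, with a rate of decay of correlations;
\item a distortion estimate for short returns.
\end{enumerate}
Later work on null sets uses the Stein--Chen method for $\phi$-mixing measures~\cite{GHV}, or again the compound binomial approximation~\cite{Ha}.

In this paper we prove Yang's theorems, under somewhat weaker hypotheses, keeping only a form of (4). If the blocks have fixed length, there are about $1/\mu(U)$ of them, and each must be decoupled from the future with an error $o(\mu(U))$. This is what calls for quantitative mixing. We use $k$ blocks instead, with $k$ fixed until the last step. An error $o(1)$ is then enough, and that much independence passes from the base to the tower by the ergodic theorem. In exchange we must control returns up to a small multiple of $1/\mu(U)$, which the distortion estimate does at no extra cost.

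The probabilistic tools are classical. A bounded number of blocks is used by Leadbetter~\cite{Le}; see~\cite{HHL} for compound Poisson limits and~\cite{AS} for long blocks in the study of entry times. Condition (S) below is an anti-clustering condition of the kind used in~\cite{DH}. Identity~\eqref{e.count} with $\ell=1$ is the relation between entry and return times behind~\cite{HLV}, and the formula it gives for cluster sizes is known~\cite{Ro,HV20}. Changing time by the ergodic theorem comes from the inducing method~\cite{BSTV}. Zweim\"uller~\cite{Zw} showed by other means that Poisson limits and geometric clusters need no mixing rate. Our return estimates adapt those of~\cite{CC,HV20,Ya}. Our contribution is to show that these tools suffice on Young's towers. Apart from the ergodic theorem and the continuity theorem for generating functions, we quote only the standard properties of towers listed in Section~\ref{ss.tower}.

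\section{Statement of results}

The \emph{compound Poisson distribution} with summable parameters $c_\ell\ge0$, $\ell\ge1$, is the distribution with generating function $\exp\bigl(-\sum_\ell c_\ell(1-z^\ell)\bigr)$.

Let $f$ be a map of a compact Riemannian manifold $M$ preserving a probability measure $\mu$. Let $\varphi$ be a continuous observable which attains its maximum on a null set, and put $X_j=\varphi\circ f^j$. Take thresholds $u_n$ and integers $w_n\to\infty$ such that
\[
U_n=\{\varphi>u_n\},\qquad p_n=\mu(U_n),\qquad w_np_n\to\tau\in(0,\infty).
\]
The proofs use neither that the $U_n$ are open nor that they are nested. The number of exceedances before time $N$ is
\[
\xi_n^N=\sum_{j=0}^{N-1}\II_{\{X_j>u_n\}}=\sum_{j=0}^{N-1}\II_{U_n}\circ f^j .
\]

Write $\mu_{U_n}$ for $\mu$ conditioned on $U_n$. As in~\cite{Ya}, we assume throughout that the inner limit in
\[
\hat\alpha_\ell=\lim_{K\to\infty}\lim_{n\to\infty}\mu_{U_n}(\xi_n^K\ge\ell)
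\]
exists for every $\ell\ge1$ and all large $K$. The outer limit exists by monotonicity. We also assume that $\hat\alpha_\ell<1$ for some $\ell$. Put $\alpha_\ell=\hat\alpha_\ell-\hat\alpha_{\ell+1}$. The number $\alpha_1$ is the \emph{extremal index}, and the \emph{cluster size probabilities} are
\begin{equation}\label{e.lambda}
\lambda_\ell=\lim_{K\to\infty}\lim_{n\to\infty}\mu(\xi_n^K=\ell\mid\xi_n^K\ge1).
\end{equation}
Lemma~\ref{l.count} shows that~\eqref{e.lambda} is well defined, with the same value whether the inner limit is read as a $\limsup$ or a $\liminf$.

Towers are recalled in Section~\ref{ss.tower}. For now we only need the following notation. The tower $(\Omega,F,\tilde\mu)$ has base $\Omega_0$ and projection $\pi:\Omega\to M$. A point $x=(y,l)\in\Omega$ lies above $y\in\Omega_0$ at height $h(x)=l$. We write $\tU_n=\pi^{-1}U_n$, and $B_r(U)$ for the open $r$-neighborhood of $U$.

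The first two assumptions concern the shape of $U_n$.

\begin{assumption}\label{a.1}
There are $r_n>0$, $r_n\to0$, with $\mu(B_{r_n}(U_n)\setminus U_n)=o(p_n)$.
\end{assumption}

\begin{assumption}\label{a.2}
There are $C,\beta>0$ such that $\mu(B_r(U_n)\setminus U_n)\le Cr^\beta$ for all $n$ and all $r\ge r_n$.
\end{assumption}

The third says that orbits from $U_n$ seldom climb high in the tower.

\begin{assumption}\label{a.3}
There are $C,K_0>0$ and $\beta'>1$ such that for every large $n$ there is a function $s$ with $0\le s(k)\le k/2$ and
\[
\tilde\mu\{x\in\tU_n: h(F^kx^*)>s(k)\}\le Ck^{-\beta'}p_n\qquad(K_0<k<w_n).
\]
Here either $x^*=x$ for all $x$, or $x^*=(y,0)$ for all $x=(y,l)$.
\end{assumption}

The last one is needed only in the invertible case. It involves the conditional measures $\mu_\gamma$ on the unstable leaves $\gamma$ of the base.

\begin{assumption}\label{a.4}
The function $s$ is non-decreasing, and there is $C>0$ such that $\mu_\gamma(f^{-b}U_n)\le Cp_n$ for all large $n$, all $\gamma$ and all $0\le b\le s(1/p_n)$.
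\end{assumption}

\begin{main}\label{m.A}
Let $f$ be a non-invertible map modeled by a Young tower with integrable return time. Suppose that Assumptions~\ref{a.1} and~\ref{a.2} hold, and that either
\begin{enumerate}
\item the tower is defined by the first return map and $U_n\subset\Omega_0$ for large $n$, or
\item Assumption~\ref{a.3} holds.
\end{enumerate}
Then for every $k\ge0$,
\[
\mu(\xi_n^{w_n}=k)\to m(\{k\})\qquad(n\to\infty),
\]
where $m$ is the compound Poisson distribution with parameters $\{\tau\alpha_1\lambda_\ell\}$.

In case \textup{(1)}, Assumptions~\ref{a.1} and~\ref{a.2} may be replaced by the following condition on the union $U_n^k$ of the $k$-cylinders that meet $U_n$: for some $C>0$, $q>1$ and $\epsilon_n\to0$,
\begin{equation}\label{e.cyl}
\mu(U_n^k\setminus U_n)\le\epsilon_np_n+Ck^{-q}\qquad(k\ge1).
\end{equation}
\end{main}

\begin{main}\label{m.B}
Let $f$ be a (local) diffeomorphism modeled by a Young tower with integrable return time, whose stable and unstable leaves contract at rate $k^{-\alpha}$ in forward and backward time respectively. Suppose that Assumptions~\ref{a.1}--\ref{a.4} hold with $\beta>1/\alpha$. Then $\xi_n^{w_n}$ converges in distribution to the compound Poisson distribution with parameters $\{\tau\alpha_1\lambda_\ell\}$.
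\end{main}

\begin{remark}
These statements contain the two main theorems of~\cite[\S2]{Ya}, whose rates are specified in~\cite[\S\S5--6]{Ya}.

(a) Since $B_r(U_n)\setminus U_n\subset B_r(\partial U_n)$, Assumptions~\ref{a.1} and~\ref{a.2} follow from their counterparts there. We impose no rate on $r_n$. We need $\beta>0$ in Theorem~\ref{m.A} and $\beta>1/\alpha$ in Theorem~\ref{m.B}, in place of $\beta>1/\alpha$ and $\beta>2/\alpha$.

(b) For case (1), the rate in~\cite[\S5]{Ya} is $\mu(U_n^k\setminus U_n)\le Ck^{-q}$ down to the depth at which cylinders have diameter at most $r_n$. Deeper cylinders are covered by Assumption~\ref{a.1}, so~\eqref{e.cyl} holds. In~\cite[\S5.3]{Ya} this rate is applied to sets $V_n\subset U_n$ with $\mu(U_n\setminus V_n)=o(p_n)$. Passing to $V_n$ changes neither the $\hat\alpha_\ell$ nor the limit, because the two counts up to time $N$ differ with probability at most $N\mu(U_n\setminus V_n)$.

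(c) Assumption~3 of~\cite{Ya} bounds the larger set where the whole excursion in progress at time $k$ has length at least $s(k)$. Time is counted from the base in its statement and from the entry to $U_n$ in its application, so we allow both. The monotonicity of $s$ is implicit there, where Assumption~4 is applied to $b\le s(k)$ at times $k\le1/p_n$.

(d) The hypothesis $\sum_\ell\ell\hat\alpha_\ell<\infty$ of~\cite{Ya} implies that some $\hat\alpha_\ell<1$. The hypothesis that correlations decay like $o(1/k)$ is not used.
\end{remark}

The proof also gives the convergence of the process, which was suggested in~\cite[\S1]{Ya}.

\begin{corollary}\label{c.1}
Under the hypotheses of either theorem, let $0=\theta_0<\theta_1<\dots<\theta_d$. The numbers of exceedances in the intervals $[\theta_{r-1}/p_n,\theta_r/p_n)$ converge jointly to independent compound Poisson variables with parameters $\{(\theta_r-\theta_{r-1})\alpha_1\lambda_\ell\}$. Moreover, $\mu(\max_{j<w_n}X_j\le u_n)\to e^{-\alpha_1\tau}$.
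\end{corollary}

Section~\ref{s.pre} reduces these results to two conditions, (I) and (S), and collects what we need about towers. Condition (I) is proved in Section~\ref{s.ind}. Condition (S) is proved in Section~\ref{s.A} for non-invertible maps and in Section~\ref{s.B} for invertible ones.

\section{Preliminaries}\label{s.pre}

From now on we usually drop the index $n$ from $U_n$, $\tU_n$, $p_n$ and $\xi_n^N$. An \emph{entry} is a time $j\ge0$ at which the orbit is in $U$. The first two subsections hold for any measure preserving system.

\subsection{Return and entry times}

\begin{lemma}\label{l.count}
For all $N,\ell\ge1$,
\begin{equation}\label{e.count}
\mu(\xi^N\ge\ell)=p\sum_{i=1}^N\mu_U(\xi^i=\ell).
\end{equation}
The sequence $\alpha_\ell$ is non-increasing and tends to zero, $\alpha_1>0$, and
\[
\alpha_1\lambda_\ell=\alpha_\ell-\alpha_{\ell+1},\qquad \sum_\ell\lambda_\ell=1.
\]
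\end{lemma}

\begin{proof}
Split the event $\{\xi^N\ge\ell\}$ according to the time $N-i$ of the $\ell$-th entry counted from the end. The pieces are $f^{-(N-i)}(U\cap\{\xi^i=\ell\})$, and invariance gives~\eqref{e.count}.

By definition, $\lim_n\mu_U(\xi^i=\ell)$ exists for large $i$ and tends to $\alpha_\ell$. Taking Ces\`aro means in~\eqref{e.count}, we get
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\Bigl|\frac{\mu(\xi^K\ge\ell)}{Kp}-\alpha_\ell\Bigr|=0 .
\]
Hence $\alpha_\ell$ is non-increasing. Since $\sum_\ell\alpha_\ell=1-\lim_\ell\hat\alpha_\ell\in(0,1]$, we have $\alpha_1>0$ and $\alpha_\ell\to0$. The same display now gives $\lambda_\ell=(\alpha_\ell-\alpha_{\ell+1})/\alpha_1$, and the sum telescopes to $1$.
\end{proof}

\subsection{A criterion for the compound Poisson distribution}

Call \emph{block counts} the variables $Z_r=\xi^{N_r}-\xi^{N_{r-1}}$, $1\le r\le d$, where $d$ is fixed, $N_0=0$, and the integers $N_r$ depend on $n$ so that $pN_r\to\theta_r$ with $0=\theta_0<\theta_1<\dots<\theta_d$. Consider the following two conditions.
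\begin{itemize}
\item[(I)] For all block counts and all $z_1,\dots,z_d\in[0,1)$,
\[
\EE\prod_r z_r^{Z_r}-\prod_r\EE z_r^{Z_r}\to0\qquad(n\to\infty).
\]
\item[(S)] As $\eta\to0$,
\[
\omega(\eta):=\lim_{K\to\infty}\limsup_{n\to\infty}\mu_U\bigl(\text{there is an entry in }[K,\eta/p]\bigr)\to0 .
\]
\end{itemize}

\begin{proposition}\label{p.crit}
If \textup{(I)} and \textup{(S)} hold, then block counts converge jointly to independent compound Poisson variables with parameters $\{(\theta_r-\theta_{r-1})\alpha_1\lambda_\ell\}$.
\end{proposition}

\begin{proof}
Fix $z\in[0,1)$ and put
\[
\Psi=(1-z)\sum_{\ell\ge1}\alpha_\ell z^{\ell-1}=\sum_{\ell\ge1}\alpha_1\lambda_\ell(1-z^\ell)\in[0,1].
\]
By (I), stationarity and the continuity theorem, it suffices to show that $\EE z^{\xi^L}\to e^{-\theta\Psi}$ whenever $pL\to\theta>0$.

Fix an integer $k\ge\theta$, and let $\eta=\theta/k$ and $N=\lfloor\eta/p\rfloor$. For $K\le i\le N$ we have $\xi^i=\xi^K$ unless there is an entry in $[K,\eta/p]$. So~\eqref{e.count} gives
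\[
\bigl|\mu(\xi^N\ge\ell)-Np\,\mu_U(\xi^K=\ell)\bigr|\le Kp+\eta\,\mu_U\bigl(\text{there is an entry in }[K,\eta/p]\bigr).
\]
Letting $n\to\infty$ and then $K\to\infty$, we find $\limsup_n|\mu(\xi^N\ge\ell)-\eta\alpha_\ell|\le\eta\omega(\eta)$ for every $\ell$. Since $1-\EE z^{\xi^N}=(1-z)\sum_\ell z^{\ell-1}\mu(\xi^N\ge\ell)$, it follows that
\[
\limsup_n\bigl|\EE z^{\xi^N}-(1-\eta\Psi)\bigr|\le\eta\omega(\eta).
\]
Next, $\mu(\xi^L\ne\xi^{kN})\le|L-kN|p\to0$, so (I) with $N_r=rN$ gives $\EE z^{\xi^L}=(\EE z^{\xi^N})^k+o(1)$. As $|u^k-v^k|\le k|u-v|$ on $[0,1]$,
\[
\limsup_n\bigl|\EE z^{\xi^L}-(1-\theta\Psi/k)^k\bigr|\le\theta\,\omega(\theta/k).
\]
Let $k\to\infty$ and use (S).
\end{proof}

\subsection{Young's towers}\label{ss.tower}

The base $\Omega_0\subset M$ carries a countable partition $\cA$ and a return time $R\ge1$ which is constant on its elements. The map $T=f^R$ of $\Omega_0$ preserves a probability measure $\mu_0$, and $\bar R=\int R\,d\mu_0<\infty$. The tower is $\Omega=\{(y,l):y\in\Omega_0,\ 0\le l<R(y)\}$. The map $F$ moves a point up one level, or from the top level to $(Ty,0)$. The projection $\pi(y,l)=f^ly$ satisfies $\pi\circ F=f\circ\pi$. The $F$-invariant probability $\tilde\mu$ equals $\mu_0/\bar R$ on each level, and $\mu=\pi_*\tilde\mu$. We regard all counts as functions on $\Omega$ and write $\PP=\tilde\mu$.

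In the \emph{non-invertible case}~\cite{Y99}, $T$ maps each element of $\cA$ bijectively onto $\Omega_0$, with H\"older distortion. There are $\rho<1$ and $C$ such that $d(y,y')\le\rho\,d(Ty,Ty')$ and $d(f^ly,f^ly')\le Cd(Ty,Ty')$ whenever $y,y'$ lie in the same element and $0\le l<R(y)$.

In the \emph{invertible case}~\cite{Y98,AA}, $\Omega_0$ is a product of stable and unstable leaves, and each element of $\cA$ is a union of stable leaves. The map $T$ sends stable leaves into stable leaves. It sends the part of an unstable leaf inside an element of $\cA$ onto an unstable leaf, with H\"older distortion. Distances are at most $Ck^{-\alpha}$ after $k$ forward iterates of $f$ on a stable leaf, or $k$ backward iterates on an unstable leaf. Collapsing the stable leaves gives a Gibbs--Markov map with full branches. The conditional measures $\mu_\gamma$ of $\mu_0$ on unstable leaves have densities bounded uniformly above and below with respect to the reference measures.

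The elements of $\cA^m=\bigvee_{i<m}T^{-i}\cA$ are the \emph{$m$-cylinders}. We use three standard properties. In each of them $A$ is any $m$-cylinder.
\begin{itemize}
\item[(T1)] \emph{Mixing of the base.} There is a sequence $\phi(k)\to0$ such that, for all $B$ in the $\sigma$-algebra generated by the cylinders,
\[
|\mu_0(A\cap T^{-m-k}B)-\mu_0(A)\mu_0(B)|\le\phi(k)\mu_0(A).
\]
\item[(T2)] \emph{Bounded distortion.} There is $D$ such that, for all measurable $B$,
\begin{align*}
\mu_0(A\cap T^{-m}B)&\le D\mu_0(A)\mu_0(B)&&\text{(non-invertible case)},\\
\mu_\gamma(A\cap T^{-m}B)&\le D\mu_\gamma(A)\sup\nolimits_{\gamma'}\mu_{\gamma'}(B)&&\text{(invertible case, a.e.\ $\gamma$)}.
\end{align*}
\item[(T3)] \emph{Size of cylinders.} There is $c$ with the following property. In the non-invertible case, $\diam f^lA<c\rho^m$ for $0\le l<R|_A$. In the invertible case, if $t$ is the sum of the first $m$ return times on $A$, then
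\begin{align*}
\diam f^l(A\cap\gamma)&<c(t-l)^{-\alpha}&&(0\le l<t),\\
\diam f^lA&<c\min(l,t-l)^{-\alpha}&&(0<l<t).
\end{align*}
\end{itemize}
Property (T1) is the $\phi$-mixing of Gibbs--Markov maps; see~\cite[\S4.7]{Aa} or~\cite[Lemma~2.4]{MN}. Property (T2) is the distortion bound of~\cite{Y98,Y99}. Property (T3) follows from the contraction estimates; for its last line, join two points of $A$ by an unstable and a stable leaf.

For $x=(y,l)$, the \emph{symbol} $i_m$ is the element of $\cA$ containing $T^my$. Put
\[
t_m(x)=R(y)+\dots+R(T^{m-1}y)-l .
\]
Then $t_0\le0$, and for $m\ge1$ we have $t_m\ge m$ and $F^{t_m}x=(T^my,0)$. The time interval $[t_m,t_{m+1})$ is the \emph{$m$-th excursion}. An \emph{$m$-cell} is a set $A\times\{l\}\subset\Omega$ with $A\in\cA^m$, $m\ge1$. The times $t_0,\dots,t_m$ are constant on each $m$-cell.

\subsection{Two consequences of the assumptions}

Define sets $W^k\supset\tU$, $k\ge1$, as follows. In the non-invertible case $W^k$ is the union of the $k$-cells that meet $\tU$. In the invertible case $W^k=\pi^{-1}B_{ck^{-\alpha}}(U)$.

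\begin{lemma}\label{l.nbhd}
Under the hypotheses of either theorem, there are $C>0$, $q>1$ and $\epsilon_n\to0$ such that $\PP(W^k\setminus\tU)\le\epsilon_np+Ck^{-q}$ for all $k\ge1$ and all large $n$.
\end{lemma}

\begin{proof}
Assumption~\ref{a.1} for $r\le r_n$ and Assumption~\ref{a.2} for $r\ge r_n$ give
\[
\mu(B_r(U)\setminus U)\le\epsilon_np+Cr^\beta\qquad(r>0).
\]
In the invertible case take $q=\alpha\beta$. In the non-invertible case $W^k\subset\pi^{-1}B_{c\rho^k}(U)$ by (T3), so any $q$ will do. Finally, in case (1) of Theorem~\ref{m.A} we have $\tU=U\times\{0\}$ and $W^k=U_n^k\times\{0\}$, so~\eqref{e.cyl} is exactly the claim.
\end{proof}

Put $s_*=\infty$ in the non-invertible case and $s_*=s(1/p)$ in the invertible case. Call an entry $j$ of $x$ \emph{low} if $h(F^jx)\le\min(3j/4,s_*)$.

\begin{lemma}\label{l.low}
Under the hypotheses of either theorem, for $0<\eta<\min(1,\tau)$,
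\[
\omega(\eta)=\lim_{K\to\infty}\limsup_{n\to\infty}\PP\bigl(\text{there is a low entry in }[K,\eta/p]\bigm|\tU\bigr).
\]
\end{lemma}

\begin{proof}
In case (1) of Theorem~\ref{m.A}, every entry has height $0$. Otherwise fix $K>K_0$ and let $n$ be large. By Assumption~\ref{a.3}, all $x\in\tU$ outside a set of measure $Cp\sum_{k\ge K}k^{-\beta'}$ satisfy
\[
h(F^kx^*)\le s(k)\qquad(K\le k<w_n).
\]
Write such a point as $x=F^lx^*$, with $l=0$ or $l=h(x)$. Then $l<K$, since otherwise $h(F^Kx^*)=K>s(K)$. If $2K\le j\le\eta/p$, then $j+l<\min(w_n,1/p)$, and so
\[
h(F^jx)\le s(j+l)\le\min(3j/4,s_*).
\]
Thus all entries of $x$ in $[2K,\eta/p]$ are low. The relative measure of the exceptional set tends to zero as $K\to\infty$, because $\beta'>1$.
\end{proof}

\section{Independence of long blocks}\label{s.ind}

\begin{proposition}\label{p.ind}
Under the hypotheses of either theorem, condition \textup{(I)} holds.
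\end{proposition}

\begin{proof}
We replace the block counts by functions of well separated stretches of symbols. Let $\kappa=\lceil p^{-2/(1+q)}\rceil$. Since $q>1$, Lemma~\ref{l.nbhd} gives
\begin{equation}\label{e.kappa}
\kappa\to\infty,\qquad\kappa p\to0,\qquad\PP(W^\kappa\setminus\tU)=o(p).
\end{equation}

Let $j=t_m+b$ be a time in the $m$-th excursion of $x=(y,l)$, with $m\ge\kappa$. Let $A$ be the $(2\kappa+1)$-cylinder containing $T^{m-\kappa}y$. The set $f^bT^\kappa A$ contains $\pi F^jx$. Call $j$ an \emph{apparent entry} if this set meets $U$. Every entry is apparent, and the number of apparent entries in the $m$-th excursion depends only on $i_{m-\kappa},\dots,i_{m+\kappa}$. Moreover, at an apparent entry $F^jx\in W^\kappa$. Indeed, in the non-invertible case $T^\kappa A\times\{b\}$ lies in one $\kappa$-cell, and in the invertible case $\diam f^bT^\kappa A<c\kappa^{-\alpha}$ by (T3).

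Given block counts $Z_r$, put $m_r=\lfloor N_r/\bar R\rfloor$ and let $Z_r'$ be the number of apparent entries in the interval
\[
[t_{m_{r-1}+\kappa},\ t_{m_r-2\kappa}).
\]
We claim that $\PP(Z_r'\ne Z_r)\to0$. The symbols form an ergodic process by (T1), so $t_m/m\to\bar R$ almost surely. Hence, for any $\epsilon>0$, with probability tending to one the endpoints of this interval lie within $\epsilon/p$ of $N_{r-1}$ and $N_r$ respectively. In that case $Z_r'=Z_r$ unless one of two things happens:
\begin{itemize}
\item there is an entry within $\epsilon/p$ of $N_{r-1}$ or $N_r$, which has probability at most $4\epsilon+2p$;
\item the orbit meets $W^\kappa\setminus\tU$ before time $N_r+\epsilon/p$, which has probability $o(1)$ by~\eqref{e.kappa}.
\end{itemize}
Since $\epsilon$ is arbitrary, the claim follows.

It remains to prove (I) for the $Z_r'$. Let $G$ be a function of $i_0,\dots,i_{m-1}$, with $m\ge1$, and $H$ a function of $i_{m+\kappa},i_{m+\kappa+1},\dots$, both with values in $[0,1]$. Under $\PP$ the point $y$ has distribution $R\mu_0/\bar R$, and $GR$ is constant on $m$-cylinders. So (T1) gives $|\EE(GH)-\EE G\int H\,d\mu_0|\le\phi(\kappa)$. Using this also with $G=1$, we get
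\[
|\EE(GH)-\EE G\,\EE H|\le2\phi(\kappa).
\]
Now $Z_r'$ depends only on the symbols $i_m$ with $m_{r-1}\le m<m_r-\kappa$. Splitting off one factor at a time, we obtain
\[
\Bigl|\EE\prod_rz_r^{Z_r'}-\prod_r\EE z_r^{Z_r'}\Bigr|\le2d\,\phi(\kappa)\to0.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{m.A}}\label{s.A}

By Propositions~\ref{p.crit} and~\ref{p.ind} it suffices to prove (S), and by Lemma~\ref{l.low} we need only count low entries. We sort them by excursions. The set
\[
E=\{y\in\Omega_0: f^by\in U\text{ for some }0\le b<R(y)\}
\]
satisfies $\mu_0(E)\le\bar R\,\PP(\tU)=\bar Rp$.

Suppose that $x=(y,l)\in\tU$ has a low entry $j\in[K,\eta/p]$, and that $j$ lies in the $m$-th excursion. Then $T^my\in E$ and $t_m=j-h(F^jx)\ge K/4$. In particular $1\le m\le t_m\le\eta/p$, and $x$ belongs to
\[
G_m=W^m\cap\{t_m\ge K/4\}.
\]
This set is a union of $m$-cells, so (T2) gives
\[
\PP(G_m\cap\{T^my\in E\})\le D\bar Rp\,\PP(G_m).
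\]
By Lemma~\ref{l.nbhd}, for large $n$ we have $\PP(G_m)\le2p+\min\{Cm^{-q},\PP(t_m\ge K/4)\}$. Summing over $m\le\eta/p$ and dividing by $p$,
\[
\PP\bigl(\text{there is a low entry in }[K,\eta/p]\bigm|\tU\bigr)\le D\bar R\Bigl(2\eta+\sum_{m\ge1}\min\{Cm^{-q},\PP(t_m\ge K/4)\}\Bigr).
\]
The series does not depend on $n$, and it tends to zero as $K\to\infty$ by dominated convergence. Hence $\omega(\eta)\le2D\bar R\eta$ for small $\eta$, which proves (S). \qed

\section{Proof of Theorem~\ref{m.B} and Corollary~\ref{c.1}}\label{s.B}

\subsection{Proof of Theorem~\ref{m.B}}

Again it suffices to prove (S) for low entries. Fix $j\ge1$, and let $L_j$ be the set of $x\in\tU$ for which $j$ is a low entry. Put
\[
a=j-\min(3j/4,s_*)\ge j/4 .
\]
Every $x\in L_j$ visits the base during $[a,j]$, and we stop at the first such visit. That is, for all $m\ge1$ we take the $m$-cells on which
\[
t_{m-1}<a\le t_m\le j .
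\]
These cells cover $L_j$. They are pairwise disjoint, because a point satisfies this condition for at most one $m$.

Let $A\times\{l\}$ be one of them. On it, $b=j-t_m$ is a constant in $[0,s_*]$ and $\pi F^jx=f^bT^my$. So (T2) and Assumption~\ref{a.4} give, for almost every unstable leaf $\gamma$,
\[
\mu_\gamma\{y\in A:(y,l)\in L_j\}\le\mu_\gamma(A\cap T^{-m}f^{-b}U)\le DCp\,\mu_\gamma(A).
\]
The left side vanishes unless the slice $(A\cap\gamma)\times\{l\}$ meets $\tU$. If it does, the whole slice lies in $W^{\lceil j/4\rceil}$, since $t_m\ge\lceil j/4\rceil$ and $\diam f^l(A\cap\gamma)<c\,t_m^{-\alpha}$ by (T3). In both cases,
\[
\mu_\gamma\{y\in A:(y,l)\in L_j\}\le DCp\;\mu_\gamma\{y\in A:(y,l)\in W^{\lceil j/4\rceil}\}.
\]
Integrate over $\gamma$ and sum over the cells. By Lemma~\ref{l.nbhd},
\[
\PP(L_j)\le DCp\,\PP(W^{\lceil j/4\rceil})\le C'p\,(p+j^{-q}),
\]
with $C'$ independent of $j$ and of large $n$. Therefore
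\[
\PP\bigl(\text{there is a low entry in }[K,\eta/p]\bigm|\tU\bigr)\le C'\Bigl(\eta+\sum_{j\ge K}j^{-q}\Bigr).
\]
Hence $\omega(\eta)\le C'\eta$ for small $\eta$, which proves (S). \qed

\subsection{Proof of Corollary~\ref{c.1}}

Conditions (I) and (S) have been verified in both settings, so the first statement is Proposition~\ref{p.crit} with $N_r=\lceil\theta_r/p\rceil$. For the second, the event $\{\max_{j<w_n}X_j\le u_n\}$ equals $\{\xi^{w_n}=0\}$, and $m(\{0\})=e^{-\alpha_1\tau}$ because $\sum_\ell\lambda_\ell=1$. \qed

\end{document}
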